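\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dZ}{d_{Zol,2}}

\begin{document}

\title{Sharp stability of the Poincar\'e--Korn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal form of the stability estimate of Courtade and Fathi \cite{CF24} for the Poincar\'e--Korn constant. The dimensional factor $n^2$ becomes $\sqrt n$, the estimate holds in both the Zolotarev and the quadratic Wasserstein distance, and the moment constraint is replaced by one bounded error term. Examples show that each term of the bound has the right order in every dimension.
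\end{abstract}

\section{Introduction and Main Results}

Fix $n\geq 2$. We call a Borel probability measure $\mu$ on $\R^n$ \emph{normalized} if $\int x\,d\mu=0$ and $\int |x|^2d\mu=n$. The standard Gaussian measure $\gamma$ is an example. For a vector field $u:\R^n\to\R^n$, put $\nabla_s u:=\frac12(\nabla u+(\nabla u)^T)$. This operator vanishes on the space of infinitesimal rigid motions
$$
\mathcal{R}:=\{x\mapsto b+Ax~;~b\in\R^n,\ A=-A^T\}.
$$

\begin{definition}
The {\bf Poincar\'e--Korn constant} $C_{PK}(\mu)$ is the least $C$ for which every differentiable, $\mu$-integrable vector field $u$ obeys
\begin{equation}\label{eq:PK}
\inf_{r\in\mathcal R}\|u-r\|_{L^2(\mu)}^2\leq 2C\|\nabla_s u\|^2_{L^2(\mu)}.
\end{equation}
\end{definition}

These inequalities are due to Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot \cite{CDHMM}, whose motivation came from kinetic theory. We use the normalization of \cite{CF24}, in which the Gaussian constant computed in \cite{CDHMM} is $C_{PK}(\gamma)=1$. Prompted by a conjecture in \cite{CDHMM}, Courtade and Fathi \cite{CF24} showed that $\gamma$ is the unique minimizer of $C_{PK}$ in the following class.

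\begin{definition}[Moment assumption of \cite{CF24}]
The measure $\mu$ satisfies the {\bf moment assumption} if its moments of order at most three are those of $\gamma$, and $\int(x_i^2+x_j^2)x_j^2\,d\mu=4$ whenever $i\neq j$.
\end{definition}

They also proved stability in the Zolotarev distance
$$
\dZ(\mu,\nu):=\sup\Big\{\int f\,d\mu-\int f\,d\nu~;~f\in C^2(\R^n),\ \sup_x|\nabla^2f(x)|\leq 1\Big\},
$$
where $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm. Their main theorem says that, under the moment assumption,
\begin{equation}\label{eq:CF}
\dZ(\mu,\gamma)\leq c\,n^2\sqrt{C_{PK}(\mu)(C_{PK}(\mu)-1)}.
\end{equation}
We are not aware of a later improvement. Through the comparison inequality of Bo{\l}botowski and Bouchitt\'e \cite{BB}, \eqref{eq:CF} also bounds the Wasserstein distance $W_2(\mu,\gamma)$, but only by $c\,n^{5/4}(C_{PK}(C_{PK}-1))^{1/4}$.

More is known for the Poincar\'e constant $C_P(\mu)$, the best constant in $\Var_\mu(f)\leq C_P\int|\nabla f|^2d\mu$. After the one-dimensional results of \cite{Ut89,CPU94}, Courtade, Fathi and Pananjady \cite{CFP} proved that
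$$
W_2(\mu,\gamma)^2\leq n\,(C_P(\mu)-1)
$$
for normalized $\mu$; other reference measures are treated in \cite{Ser23}. This suggests the following question.

\begin{question}\label{qu}
Does the Poincar\'e--Korn constant satisfy an estimate of the same strength, and which moment conditions does such an estimate need?
\end{question}

The answer involves a single number, which measures how closely $\mu$ concentrates near a sphere.

\begin{definition}
The {\bf thin-shell variances} of $\mu$, about the origin and about the best center, are
$$
V(\mu):=\Var_\mu(|x|^2),\qquad V_*(\mu):=\inf_{z\in\R^n}\Var_\mu(|x-z|^2).
$$
\end{definition}

For centered $\mu$, the two agree when $\int|x|^2x\,d\mu=0$. In particular $V(\gamma)=V_*(\gamma)=2n$. Our main result assumes neither isotropy nor anything about third or fourth moments.

\begin{theorem}[Stability]\label{thm:main}
Let $n\geq2$, and let $\mu$ be normalized with $C_{PK}(\mu)<\infty$. Then $C_{PK}(\mu)\geq\frac13+\frac{V_*(\mu)}{3n}$, and
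\begin{equation}\label{eq:main}
W_2(\mu,\gamma)^2+\dZ(\mu,\gamma)^2\leq c\left[n\big(C_{PK}(\mu)-1\big)_++\Big(2-\frac{V_*(\mu)}{n}\Big)_+\right]
\end{equation}
for a universal constant $c$.
\end{theorem}

The last term in \eqref{eq:main} never exceeds $2$, whereas $W_2(\mu,\gamma)^2$ can be of order $n$. In high dimension, there is no need to optimize the center.

\begin{theorem}[High dimension]\label{thm:high}
There is a universal $n_0$ such that, if $n\geq n_0$ and $\mu$ is normalized with $C_{PK}(\mu)<\infty$, then
$$
C_{PK}(\mu)\geq1+\frac{V(\mu)-2n}{n(n+1)}\geq\frac{n-1}{n+1},
$$
and \eqref{eq:main} holds with $V(\mu)$ in place of $V_*(\mu)$.
\end{theorem}

The next statement answers Question \ref{qu}. Its first case is the direct improvement of \eqref{eq:CF}.

\begin{corollary}\label{cor}
Let $\mu$ be normalized, and suppose that one of the following holds:
\begin{enumerate}[a)]
\item $\mu$ satisfies the moment assumption;
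\item $V_*(\mu)\geq 2n$;
\item $n\geq n_0$ and $\int|x|^4d\mu\geq n(n+2)$.
\end{enumerate}
Then $C_{PK}(\mu)\geq1$, with equality only for $\mu=\gamma$, and for a universal constant $c$,
$$
W_2(\mu,\gamma)+\dZ(\mu,\gamma)\leq c\sqrt{n\,(C_{PK}(\mu)-1)}.
$$
\end{corollary}

Neither the power of $n$ nor the power of the deficit can be improved. The last term of \eqref{eq:main} is also necessary, and of the right order. This is the content of the following proposition, proved in Appendix \ref{app}.

\begin{proposition}[Sharpness]\label{prop:sharp}
There is a universal $c>0$ with the following properties, for every $n\geq2$.
\begin{enumerate}[i)]
\item For each $0<\epsilon\leq1/c$, there is a measure $\mu$ satisfying the moment assumption and $V_*(\mu)=2n$, such that
$$
C_{PK}(\mu)\leq1+c\,\epsilon^2\quad\text{and}\quad\min\{W_2(\mu,\gamma),\dZ(\mu,\gamma)\}\geq\epsilon\sqrt n/c .
$$
\item There is a centered isotropic measure $\mu$ with vanishing third moments, such that
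$$
C_{PK}(\mu)<1\quad\text{and}\quad\min\{W_2(\mu,\gamma),\dZ(\mu,\gamma)\}^2\geq\frac1c\Big(2-\frac{V_*(\mu)}n\Big)>0 .
$$
\end{enumerate}
\end{proposition}

\begin{remark}
We have not optimized the universal constants or $n_0$. We do not know whether $V_*$ can be replaced by $V$ in \eqref{eq:main} when $2\leq n<n_0$.
\end{remark}

\section{Proof of Main Results}

\subsection{Notation}

We write $a\lesssim b$ if $a\leq cb$ for a universal constant $c$. Matrices and tensors carry the Euclidean scalar product `$\cdot$' and norm $|\cdot|$. A \emph{test function} (or field) is a smooth one whose derivatives of all orders grow at most polynomially.

In this section $\mu$ is normalized and $C:=C_{PK}(\mu)<\infty$. The symbol $\E$ denotes integration against $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The quantities in Theorems \ref{thm:main} and \ref{thm:high} are invariant under rotations, so we take $\Sigma:=\E[xx^T]$ diagonal, with entries $\sigma_1,\dots,\sigma_n$ summing to $n$. Proposition \ref{prop:basic} below shows that all moments are finite and all $\sigma_i$ are positive. Set
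$$
M_{jkl}:=\E[x_jx_kx_l],\qquad m_l:=\E[|x|^2x_l],\qquad s:=|\Sigma-\Id|^2,\qquad T:=\sum_{j,k,l}\frac{M_{jkl}^2}{\sigma_l}.
$$
Projecting $|x|^2$ onto the affine functions gives
\begin{equation}\label{eq:VV}
V-V_*=\sum_l\frac{m_l^2}{\sigma_l}\leq nT,
\end{equation}
where the inequality follows from $m_l=\sum_jM_{jjl}$. We use three deficits:
$$
\Delta:=C-\frac13-\frac{V_*}{3n},\qquad\Gamma:=n(n+1)(C-1)+2n-V,\qquad\theta:=(C-1)_++\Big(2-\frac{V_*}n\Big)_+ .
$$

Let $P$ be the orthogonal projection onto $\mathcal R$ in $L^2(\mu)$, and write $Pu=\E u+P_0u$. For a pair $a=(i,j)$ with $i<j$, let $A_ax:=x_ie_j-x_je_i$. These fields are orthogonal to each other and to constants, so
\begin{equation}\label{eq:P0}
\|P_0u\|^2=\sum_{k<l}\frac{(\E[u_kx_l-u_lx_k])^2}{\sigma_k+\sigma_l}.
\end{equation}
(Until the $\sigma_i$ are known to be positive, terms $0/0$ are omitted.) Finally, let $L_a:=A_ax\cdot\nabla=x_i\partial_j-x_j\partial_i$, and let $\omega$ be the least constant such that
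\begin{equation}\label{eq:omega}
\Big|\sum_a\E[L_a\psi_a]\Big|\leq\omega\Big(\sum_a\|\nabla\psi_a\|^2\Big)^{1/2}
\end{equation}
for all families of test functions $(\psi_a)$. It is finite, because $\sum_a|A_ax|^2=(n-1)|x|^2$.

\subsection{Remarks on the approach}

The starting point is that of \cite{CF24}, which builds on \cite{Ut89,CPU94,CF20}: the Gaussian extremizers are almost extremal for $\mu$, so they almost satisfy the Euler--Lagrange equation. In Subsection \ref{sub:stein} we sum these equations over rotation-invariant families of extremizers, and obtain a radial and an angular Stein identity. Correcting the extremizers by further quadratic fields removes the need for isotropy.

The identities degenerate at the origin. In \cite{CF24} this is handled by dividing the solution of the Gaussian Stein equation by $|x|^2$. In Subsection \ref{sub:impl} we instead transport $\mu$ to its rotational average by the heat flow on $SO(n)$, and then compare radial laws. The first step adapts the semigroup arguments of Otto and Villani \cite{OV} and of Ledoux, Nourdin and Peccati \cite{LNP}. For earlier uses of infinitesimal rotations in Stein's method, see \cite{MM,CM}.

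\subsection{Two approximate Stein identities}\label{sub:stein}

The aim of this subsection is the following lemma.

\begin{lemma}[Approximate Stein identities]\label{lem:stein}
\leavevmode
\begin{enumerate}[i)]
\item We have $s\leq6n(n-1)\Delta$. In particular, $\Delta\geq0$.
\item If $C\leq2$ and $\min_i\sigma_i\geq1/20$, then $\omega^2\lesssim n^2\theta$, and every test function $\psi$ satisfies
\begin{equation}\label{eq:radial}
\big|\E[(|x|^2-n)\psi-x\cdot\nabla\psi]\big|\lesssim\sqrt{n\theta}\,\|\nabla\psi\|.
\end{equation}
\item We have $\omega^2\leq12(\Gamma+s+2T)$.
\end{enumerate}
\end{lemma}

We begin with some direct consequences of \eqref{eq:PK}.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}[i)]
\item $C_P(\mu)\leq4C$, and $\mu$ has moments of all orders.
\item $\sigma_i\leq2C$ for all $i$. In particular, $C\geq1/2$.
\item $\sigma_i>0$ for all $i$. If $C\leq2$ and $n\geq700$, then $\sigma_i\geq1/20$ for all $i$.
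\end{enumerate}
\end{proposition}

\begin{proof}
$i)$ Let $\psi$ be smooth, bounded and Lipschitz with $\E\psi=0$. Take $u=\psi e_k$, where $\sigma_k$ is maximal. By \eqref{eq:P0} and Bessel's inequality,
$$
\|Pu\|^2\leq\sum_{l\neq k}\frac{(\E[\psi x_l])^2}{2\sigma_l}\leq\frac12\|\psi\|^2.
$$
Since $|\nabla_su|\leq|\nabla\psi|$, \eqref{eq:PK} gives $\frac12\|\psi\|^2\leq2C\|\nabla\psi\|^2$. The general case follows by truncation. A Poincar\'e inequality implies that $|x|$ is exponentially integrable \cite[Section 4.4]{BGL}.

\vskip1ex
\noindent$ii)$ Apply \eqref{eq:PK} to $u=x_ie_i$, for which $Pu=0$, and recall that $\max_i\sigma_i\geq1$.

\vskip1ex
\noindent$iii)$ Let $\psi$ be a test function that does not depend on $x_i$. The field $u=\psi e_i-x_i\nabla\psi$ has $u_i=\psi$ and $\nabla_su=-x_i\nabla^2\psi$. Hence
\begin{equation}\label{eq:bend}
\inf_{\ell\text{ affine}}\|\psi-\ell\|^2\leq2C\,\E[x_i^2|\nabla^2\psi|^2].
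\end{equation}
If $\sigma_i=0$, then $\mu$ is carried by $\{x_i=0\}$, and every test function is $\mu$-a.e.\ affine. So $\mu$ has finite support, and by $i)$ it is a point mass. This contradicts the normalization.

Now let $C\leq2$, so that $C_P(\mu)\leq8$, $\sigma_j\leq4$ and $|\Sigma|^2\leq4n$. For fixed $l$, the matrix $S=(M_{jkl})_{j,k}$ satisfies
$$
|S|^4=(\E[(x\cdot Sx)\,x_l])^2\leq\sigma_l\Var_\mu(x\cdot Sx)\leq128\,\sigma_l|S|^2.
$$
Thus $T\leq128n$. The squared norms of the projections of the $x_jx_k$ onto affine functions add up to $|\Sigma|^2+T\leq132n$. Summing \eqref{eq:bend} over $\psi=x_jx_k$ with $j,k\neq i$, we get
$$
(n-4)^2-132n\leq\E[(|x|^2-x_i^2)^2]-|\Sigma|^2-T\leq16n^2\sigma_i .
$$
For $n\geq700$ this gives $\sigma_i\geq1/20$.
\end{proof}

Inequality \eqref{eq:PK} says that the symmetric form
$$
B(u,v):=2C\,\E[\nabla_su\cdot\nabla_sv]-\E[(u-Pu)\cdot(v-Pv)]
$$
is positive semidefinite on test fields. The next lemma is a version of \cite[Lemma 2]{CF24} for families of fields.

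\begin{lemma}\label{lem:CS}
Put $D(u):=B(u,u)+\|P_0u\|^2$. For finite families of test fields $(u^\alpha)$ and $(v^\alpha)$,
\begin{equation}\label{eq:CS}
\Big(\sum_\alpha\E\big[2C\,\nabla_su^\alpha\cdot\nabla_sv^\alpha-(u^\alpha-\E u^\alpha)\cdot v^\alpha\big]\Big)^2\leq6C\sum_\alpha D(u^\alpha)\sum_\alpha\|\nabla v^\alpha\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Each summand on the left has the form $B(u,v)-\E[P_0u\cdot(v-\E v)]$. By the Cauchy--Schwarz inequality for $B$ and Proposition \ref{prop:basic}$\,i)$, its absolute value is at most
$$
\big(\sqrt{2C}\,B(u,u)^{1/2}+\sqrt{4C}\,\|P_0u\|\big)\|\nabla v\|\leq\sqrt{6C\,D(u)}\,\|\nabla v\|.
$$
Sum over $\alpha$ and apply Cauchy--Schwarz again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
For $i)$ and $ii)$ we use the fields
$$
u^i(x):=x_ix-|x|^2e_i,\qquad1\leq i\leq n.
$$
They satisfy $\nabla_su^i=x_i\Id-\frac12(xe_i^T+e_ix^T)$, so for any field $v$,
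\begin{equation}\label{eq:pair}
2\nabla_su^i\cdot\nabla_sv=2x_i\operatorname{div}v-x\cdot\nabla v_i-x\cdot\partial_iv .
\end{equation}
We have $\sum_i|u^i|^2=(n-1)|x|^4$ and $\sum_i|\E u^i|^2=|\Sigma-n\Id|^2=s+n(n-1)^2$. With $\E|x|^4=V+n^2$, direct computation gives
\begin{gather}
2\sum_i\|\nabla_su^i\|^2=3n(n-1),\qquad\sum_i\|u^i-\E u^i\|^2=(n-1)(V+n)-s,\label{eq:norms}\\
\E[u^i_kx_l-u^i_lx_k]=\delta_{il}m_k-\delta_{ik}m_l.\label{eq:skew}
\end{gather}

\noindent$i)$ Let $t_{il}:=(\sigma_l-\sigma_i)/n$, $v^i:=\sum_lt_{il}x_ix_le_l$ and $w^i:=u^i+v^i$. Then $\E v^i=0$, $v^i_i=0$ and $2|\nabla_sv^i|^2=\sum_lt_{il}^2(2x_i^2+x_l^2)$. By \eqref{eq:pair}, $2\nabla_su^i\cdot\nabla_sv^i=\sum_lt_{il}(2x_i^2-x_l^2)$. Therefore
\begin{align}
2\sum_i\|\nabla_sw^i\|^2&=3n(n-1)+6\sum_{i<l}t_{il}(\sigma_i-\sigma_l)+3\sum_{i<l}t_{il}^2(\sigma_i+\sigma_l)\notag\\
&\leq3n(n-1)-3s,\label{eq:wenergy}
\end{align}
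where we used $\sigma_i+\sigma_l\leq n$ and $\sum_{i<l}(\sigma_i-\sigma_l)^2=ns$.

To bound $P_0w^i$, fix $i$ and put $N_{kl}:=\E[v^i_kx_l]$, so that $N_{il}=0$. By \eqref{eq:skew}, a pair $\{i,l\}$ and a pair $\{k,l\}$ not containing $i$ contribute to \eqref{eq:P0}, respectively,
$$
\frac{(m_l+N_{li})^2}{\sigma_i+\sigma_l}\leq\frac{m_l^2}{\sigma_l}+\frac{N_{li}^2}{\sigma_i}
\qquad\text{and}\qquad
\frac{(N_{kl}-N_{lk})^2}{\sigma_k+\sigma_l}\leq\frac{N_{kl}^2}{\sigma_l}+\frac{N_{lk}^2}{\sigma_k}.
$$
Bessel's inequality then gives $\|P_0w^i\|^2\leq\sum_{l\neq i}m_l^2/\sigma_l+\|v^i\|^2$. Moreover, $\sum_iu^i\cdot v^i=\sum_{i,l}t_{il}x_i^2x_l^2=0$ by antisymmetry. Using \eqref{eq:norms} and \eqref{eq:VV}, we obtain
$$
\sum_i\|w^i-Pw^i\|^2=\sum_i\big(\|u^i-\E u^i\|^2+\|v^i\|^2-\|P_0w^i\|^2\big)\geq(n-1)(V_*+n)-s .
$$
Comparing with \eqref{eq:wenergy} through \eqref{eq:PK} yields $(3C-1)s\leq3n(n-1)\Delta$. Since $C\geq1/2$, this proves $i)$. As $\Delta=C-1+\frac13(2-V_*/n)$, it also follows that
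\begin{equation}\label{eq:theta}
0\leq\Delta\leq\theta\qquad\text{and}\qquad|C-1|\leq\theta.
\end{equation}

\noindent$ii)$ By \eqref{eq:P0} and \eqref{eq:skew}, $\sum_i\|P_0u^i\|^2=\sum_{i\neq l}m_l^2/(\sigma_i+\sigma_l)$. Hence \eqref{eq:norms} and \eqref{eq:VV} give the identity
\begin{equation}\label{eq:sumB}
\sum_iB(u^i,u^i)+\sum_{i\neq l}\frac{\sigma_i}{\sigma_l}\,\frac{m_l^2}{\sigma_i+\sigma_l}=3n(n-1)\Delta+s .
\end{equation}
The right side is at most $9n^2\theta$, and $\sigma_i/\sigma_l\geq1/80$. Therefore $\sum_iD(u^i)\leq720n^2\theta$.

Apply Lemma \ref{lem:CS} to $u^i$ and $v^i:=\sum_l\Psi_{il}e_l$, where $\Psi$ is a matrix of test functions. By \eqref{eq:pair},
$$
\Big|\E\Big[C\sum_{i,l}(2x_i\partial_l-x_l\partial_i)\Psi_{il}-C\,x\cdot\nabla\Tr\Psi-\big(xx^T-\Sigma-(|x|^2-n)\Id\big)\cdot\Psi\Big]\Big|\lesssim n\sqrt\theta\,\|\nabla\Psi\| .
$$
If $\Psi$ is antisymmetric, the integrand is $3C\sum_{i<l}L_{(i,l)}\Psi_{il}$, so $\omega\lesssim n\sqrt\theta$. If $\Psi=\psi\Id$, the integrand is $(n-1)[(|x|^2-n)\psi-C\,x\cdot\nabla\psi]$, and $\|\nabla\Psi\|=\sqrt n\|\nabla\psi\|$. This is \eqref{eq:radial} with a factor $C$ in front of $x\cdot\nabla\psi$. Removing that factor costs at most $|C-1|\sqrt n\|\nabla\psi\|$, and $|C-1|\leq\theta\leq\sqrt{3\theta}$.

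\vskip1ex
\noindent$iii)$ We now use the larger family $u^{a,k}:=x_kA_ax$, for which $\nabla_su^{a,k}$ is the symmetric part of $(A_ax)e_k^T$. Summing over $a$ and $k$,
$$
2\sum\|\nabla_su^{a,k}\|^2=(n-1)n(n+1),\qquad\sum\|u^{a,k}-\E u^{a,k}\|^2=(n-1)(V+n^2-n-s).
$$
The norm of $P_0u$ is at most that of the projection of $u$ onto all linear fields, so $\sum\|P_0u^{a,k}\|^2\leq(n-1)T$. Thus
$$
\sum D(u^{a,k})\leq(n-1)(\Gamma+s+2T).
$$
Take $v^{a,k}:=\psi_ae_k$. For each $a$,
$$
2\sum_k\nabla_su^{a,k}\cdot\nabla_sv^{a,k}=(n+1)L_a\psi_a,\qquad\sum_ku^{a,k}\cdot e_k=x\cdot A_ax=0 .
$$
Lemma \ref{lem:CS} now gives $C^2(n+1)^2\omega^2\leq6Cn(n-1)(\Gamma+s+2T)$, and we conclude using $C\geq1/2$.
\end{proof}

\subsection{Stein's method in polar coordinates}\label{sub:impl}

Let $\bar\mu$ be the rotation-invariant measure under which $|x|$ has the same law as under $\mu$. We first compare $\mu$ with $\bar\mu$.

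\begin{lemma}[Angular estimate]\label{lem:ang}
We have $W_2(\mu,\bar\mu)\lesssim\omega/\sqrt n$. If $n\geq3$ and $C\leq2$, then every test function $f$ satisfies
\begin{equation}\label{eq:ang}
\Big|\int f\,d\mu-\int f\,d\bar\mu\Big|\lesssim\frac{\omega}{\sqrt n}\sup_{R\in SO(n)}\big(\E|(\nabla^2f)(Rx)|^2\big)^{1/2},
\end{equation}
and consequently $\dZ(\mu,\bar\mu)^2+s+|M|^2\lesssim\omega^2/n$.
\end{lemma}

\begin{proof}
Give $SO(n)$ the bi-invariant metric for which the left-invariant fields
$$
Z_aF(R):=\frac{d}{d\tau}F(Re^{\tau A_a})\Big|_{\tau=0}
$$
are orthonormal. Its Ricci curvature is $\rho=(n-2)/2$. The heat semigroup $Q_t:=\exp(t\sum_aZ_a^2)$ commutes with each $Z_a$. For $n\geq3$, the local Poincar\'e inequalities \cite[Theorem 4.7.2]{BGL} give
\begin{equation}\label{eq:local}
\sum_a(Z_aQ_tF)^2\leq\lambda_t\,Q_t(F^2),\qquad Q_t(F^2)-(Q_tF)^2\leq\frac1\rho\,Q_t\Big(\sum_a(Z_aF)^2\Big),
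\end{equation}
with $\lambda_t=\rho/(e^{2\rho t}-1)$. Note that $\int_0^\infty\sqrt{\lambda_t}\,dt=\pi/(2\sqrt\rho)$.

For $n=2$, the same theorem gives the first inequality with $\lambda_t=1/(2t)$. By Cauchy--Schwarz it also holds with $\lambda_t=\int(k_t')^2/k_t$, where $k_t(\tau)=\frac1{2\pi}(1+2\sum_{j\geq1}e^{-j^2t}\cos j\tau)$ is the heat kernel of the circle. This quantity is $\lesssim e^{-2t}$ for $t\geq1$. So in every dimension we can choose $\lambda_t$ with
\begin{equation}\label{eq:lambda}
\int_0^\infty\sqrt{\lambda_t}\,dt\lesssim n^{-1/2}.
\end{equation}

Let $\kappa_t$ be the probability measure with $\int F\,d\kappa_t=Q_tF(\Id)$, and let $\mu_t$ be the image of $\kappa_t\otimes\mu$ under $(R,x)\mapsto Rx$. The measures $\mu_t$ are normalized. They form a curve from $\mu_0=\mu$ to $\mu_\infty=\bar\mu$, which is continuous in $W_2$ and against test functions.

Given $f$, put $F_x(R):=f(Rx)$ and $f_t(x):=Q_tF_x(\Id)$, so that $\int f\,d\mu_t=\E f_t$. Since $Z_a^jF_x(R)=L_a^j(f\circ R)(x)$ for $j=1,2$, we have
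$$
\partial_tf_t=\sum_aL_a^2f_t,\qquad L_af_t(x)=Z_aQ_tF_x(\Id).
$$
Differentiate the second identity in $x$, and apply \eqref{eq:local} to each component of $\nabla_xF_x(R)=R^T\nabla f(Rx)$. This gives
$$
\sum_a|\nabla L_af_t(x)|^2\leq\lambda_t\int|\nabla f(Rx)|^2d\kappa_t(R).
$$
Taking $\psi_a=L_af_t$ in \eqref{eq:omega}, we obtain
\begin{equation}\label{eq:speed}
\Big|\frac d{dt}\int f\,d\mu_t\Big|\leq\omega\sqrt{\lambda_t}\,\|\nabla f\|_{L^2(\mu_t)}.
\end{equation}
By the Riesz representation theorem, $(\mu_t)$ solves the continuity equation with a velocity field of $L^2(\mu_t)$ norm at most $\omega\sqrt{\lambda_t}$. The $W_2$-length of such a curve is at most the time integral of that norm \cite[Theorem 8.3.1]{AGS}. With \eqref{eq:lambda}, this proves the first claim.

Now let $n\geq3$ and $C\leq2$. We claim that $C_P(\mu_t)\leq14$. For a test function $\phi$, set $F(R):=\E[\phi(Rx)]$. Since $\sum_a(A_ax\cdot y)^2\leq|x|^2|y|^2$,
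$$
\sum_a(Z_aF(R))^2\leq\big(\E[|x|\,|\nabla\phi(Rx)|]\big)^2\leq n\,\E|\nabla\phi(Rx)|^2.
$$
Conditioning on $R$, and using $C_P(\mu)\leq8$ and \eqref{eq:local}, we find
$$
\Var_{\mu_t}(\phi)\leq(8+n/\rho)\|\nabla\phi\|_{L^2(\mu_t)}^2\leq14\|\nabla\phi\|_{L^2(\mu_t)}^2,
$$
as claimed. All the $\mu_t$ are centered, so the left side of \eqref{eq:speed} does not change when a linear function is subtracted from $f$. We may therefore replace $\|\nabla f\|_{L^2(\mu_t)}$ there by $\sqrt{14}\,\|\nabla^2f\|_{L^2(\mu_t)}$. Integrating in $t$ proves \eqref{eq:ang}.

The bound on $\dZ(\mu,\bar\mu)$ follows by mollifying $f$. Finally, take $f=x\cdot(\Sigma-\Id)x$ and $f=\sum M_{jkl}x_jx_kx_l$. Both have integral zero under $\bar\mu$. Their integrals under $\mu$ are $s$ and $|M|^2$, and the suprema in \eqref{eq:ang} are at most $2\sqrt s$ and $12|M|$.
\end{proof}

Next we compare $\bar\mu$ with $\gamma$. Let $\chi_n$ be the law of $|x|$ under $\gamma$.

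\begin{lemma}[Radial estimate]\label{lem:rad}
Let $p$ be a probability measure on $[0,\infty)$ with $\int r^2dp=n$. Suppose that
$$
\Big|\int\big((r^2-n)\psi(r)-r\psi'(r)\big)dp(r)\Big|\leq\epsilon\|\psi'\|_{L^2(p)}
$$
for all smooth $\psi$ whose derivative has compact support in $(0,\infty)$. Then $W_2(p,\chi_n)\leq10\epsilon/\sqrt n$.
\end{lemma}

\begin{proof}
The hypothesis is preserved on passing to $(1-\delta)p+\delta\chi_n$, and this measure tends to $p$ in $W_2$ as $\delta\to0$. So we may assume that $p\geq\delta\chi_n$ for some $\delta>0$. The quantile functions $X$ of $p$ and $Y$ of $\chi_n$ are then locally absolutely continuous on $(0,1)$, with limits $0$ and $\infty$ at the endpoints. In this proof, integrals and the norm $\|\cdot\|_2$ refer to Lebesgue measure on $(0,1)$. Put
$$
\zeta:=X-Y,\qquad\xi:=X^2-Y^2,\qquad W:=\|\zeta\|_2=W_2(p,\chi_n),\qquad\Lambda:=\|\xi\|_2 .
$$

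\emph{Step 1: the hypothesis in quantile form.} The functions
$$
K(t):=\int_t^1(X^2-n),\qquad K_0(t):=\int_t^1(Y^2-n)
$$
are concave, positive on $(0,1)$, and zero at both endpoints. For locally absolutely continuous $\phi$,
\begin{equation}\label{eq:ibp}
\int(X^2-n)\phi=\int K\phi',
\end{equation}
provided that $\int K|\phi'|<\infty$, or that $\phi$ is nondecreasing (then both sides may be $+\infty$). To see this, subtract from $\phi$ its value at a point where $X^2=n$, and use Fubini's theorem on each side of that point. The same formula holds for $Y$ and $K_0$. The density $q$ of $\chi_n$ satisfies $(rq)'=(n-r^2)q$, so $K_0=Yq(Y)$ and $K_0Y'=Y$.

Let $\eta:=KX'-X$. By \eqref{eq:ibp}, the hypothesis reads $|\int\eta\,\psi'(X)|\leq\epsilon\|\psi'(X)\|_2$. The function $X$ is injective outside countably many intervals on which it is constant, and on those intervals $\eta=-X$. Hence $\eta$ is a.e.\ a function of $X$, and vanishes where $X=0$. Duality gives $\|\eta\|_2\leq\epsilon$. In particular $\int(X^2-n)X^2=2\int X(X+\eta)<\infty$, so $\Lambda<\infty$.

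Let $g:=K/K_0-1>-1$, so that $gY=(K-K_0)Y'$. A radial function is orthogonal to the linear functions in $L^2(\gamma)$, so the Hermite expansion gives $\Var_{\chi_n}(\psi)\leq\frac12\int(\psi')^2d\chi_n$. As $\int\xi=0$, we get for $\psi$ as in the statement
$$
\int gY\psi'(Y)=\int\xi\,\psi(Y)\leq\frac{\Lambda}{\sqrt2}\|\psi'(Y)\|_2 .
$$
Therefore
\begin{equation}\label{eq:gY}
\|gY\|_2\leq\Lambda/\sqrt2 .
\end{equation}

\emph{Step 2: a bound on $\Lambda$.} We have $(K-K_0)(t)=\int_t^1\xi=-\int_0^t\xi$, and $K_0(t)$ is at least a positive multiple of $\min(t,1-t)$. Hence $g\in L^2$ by Hardy's inequality, and $(K-K_0)^2/K_0$ tends to zero at both endpoints. Integration by parts and \eqref{eq:gY} give
\begin{equation}\label{eq:gxi}
2\int g\xi=-\int\frac{((K-K_0)^2)'}{K_0}=\int g^2(Y^2-n)\leq\frac{\Lambda^2}2 .
\end{equation}
Apply \eqref{eq:ibp} and its analogue for $Y$ to the nondecreasing functions $X^2$ and $Y^2$. All four integrals are finite, and combining them gives
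$$
\Lambda^2=2\int(K-K_0)(XX'-YY')=2\int\Big(\frac g{1+g}X(X+\eta)-gY^2\Big).
$$
Here $X+\eta=KX'\geq0$ and $\frac g{1+g}\leq g_*:=\min(g,1)\leq g$. Also $|g_*|\leq\min(|g|,1)$, so $|g_*X|\leq|gY|+|\zeta|$. By \eqref{eq:gY} and \eqref{eq:gxi},
$$
\Lambda^2\leq2\int g\xi+2\int g_*X\eta\leq\frac{\Lambda^2}2+2\epsilon\Big(\frac\Lambda{\sqrt2}+W\Big).
$$
Since $\sqrt2\epsilon\Lambda\leq\Lambda^2/4+2\epsilon^2$, we deduce
\begin{equation}\label{eq:Lambda}
\Lambda^2\leq8\epsilon^2+8\epsilon W.
\end{equation}

\emph{Step 3: a bound on $W$.} Since $K\zeta'=\zeta+\eta-gY\in L^2$, we may take $\phi=\zeta^2$ in \eqref{eq:ibp}. Using $X^2\zeta^2\leq\xi^2$, we get
$$
(n+2)W^2=\int X^2\zeta^2-2\int\zeta\eta+2\int\zeta gY\leq\Lambda^2+2\epsilon W+\sqrt2\,W\Lambda\leq\frac32\Lambda^2+2\epsilon W+W^2 .
$$
By \eqref{eq:Lambda}, $(n+1)W^2\leq12\epsilon^2+14\epsilon W$. As $n+1\geq3$, this forces $\sqrt{n+1}\,W\leq10\epsilon$.
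\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:high}]
The lower bound in Theorem \ref{thm:main} is Lemma \ref{lem:stein}$\,i)$. For the remaining claims we need two elementary estimates. Let $\sup|\nabla^2f|\leq1$ and $G\sim\gamma$. First,
$$
f(X)-f(G)\leq\nabla f(G)\cdot(X-G)+\tfrac12|X-G|^2,
$$
and $\nabla f(G)$ has total variance at most $1$ by the Gaussian Poincar\'e inequality. An optimal coupling shows that every centered $\nu$ satisfies
\begin{equation}\label{eq:ZW}
\dZ(\nu,\gamma)\leq W_2(\nu,\gamma)+\tfrac12W_2(\nu,\gamma)^2 .
\end{equation}
Second, let $X\sim\mu$ be independent of $G$, and write $f(X)-f(G)=\int_0^1\nabla f(tX+(1-t)G)\cdot(X-G)\,dt$. The law of $tX+(1-t)G$ has Poincar\'e constant at most $4C$, and $X-G$ is centered with second moment $2n$. Hence
\begin{equation}\label{eq:crude}
W_2(\mu,\gamma)^2\leq2n,\qquad\dZ(\mu,\gamma)^2\leq8nC.
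\end{equation}

If $C>2$, both stability estimates follow from \eqref{eq:crude}. The lower bound in Theorem \ref{thm:high} then holds for $n\geq31$, because $V\leq16Cn$ by the Poincar\'e inequality. From now on $C\leq2$, so that $\theta\leq3$.

Suppose that $\min_i\sigma_i\geq1/20$. By \eqref{eq:radial} for radial functions, Lemma \ref{lem:rad} applies to the law of $|x|$ with $\epsilon\lesssim\sqrt{n\theta}$. Coupling $\bar\mu$ and $\gamma$ with a common direction gives $W_2(\bar\mu,\gamma)\lesssim\sqrt\theta$, and then $\dZ(\bar\mu,\gamma)\lesssim\sqrt\theta$ by \eqref{eq:ZW}. Together with Lemma \ref{lem:ang}, this yields
\begin{equation}\label{eq:combined}
W_2(\mu,\gamma)^2+\dZ(\mu,\gamma)^2\lesssim\frac{\omega^2}n+\theta .
\end{equation}
For $n=2$, the Zolotarev bound is obtained from the Wasserstein bound, since \eqref{eq:ZW} and \eqref{eq:crude} give $\dZ(\mu,\gamma)\leq2W_2(\mu,\gamma)$.

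\emph{High dimension.} Let $n\geq700$. Then $\min_i\sigma_i\geq1/20$ by Proposition \ref{prop:basic}, so \eqref{eq:combined} holds and $T\leq20|M|^2$. By Lemma \ref{lem:ang}, $s+T\leq c_1\omega^2/n$ for a universal $c_1$. Lemma \ref{lem:stein}$\,iii)$ now gives
$$
\omega^2\leq12\Gamma+\frac{24c_1}n\,\omega^2 .
$$
Recall that $\omega<\infty$. For $n\geq n_0:=\max(700,\lceil48c_1\rceil)$ we thus have $\omega^2\leq24\Gamma$. In particular $\Gamma\geq0$, which is the lower bound in Theorem \ref{thm:high}. Put $\Theta:=n(C-1)_++(2-V/n)_+$. Then $\omega^2/n\leq24\Gamma/n\leq48\Theta$, and \eqref{eq:VV} gives $\theta\leq\Theta+T\lesssim\Theta$. So \eqref{eq:combined} proves Theorem \ref{thm:high}. Since $V_*\leq V$, it also proves \eqref{eq:main} for $n\geq n_0$.

\emph{Low dimension.} Let $n<n_0$. The bracket in \eqref{eq:main} is at least $\theta$, so \eqref{eq:crude} suffices if $\theta\geq1/(24n_0^2)$. Otherwise, Lemma \ref{lem:stein}$\,i)$ and \eqref{eq:theta} give $s\leq1/4$, and so $\min_i\sigma_i\geq1/2$. Then $\omega^2/n\lesssim n_0\theta$ by Lemma \ref{lem:stein}$\,ii)$, and \eqref{eq:combined} completes the proof.
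\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $C<\infty$. Cases $b)$ and $c)$ are contained in Theorems \ref{thm:main} and \ref{thm:high}. Case $a)$ needs an argument, because the moment assumption does not determine $\E|x|^4$ when $n\geq3$.

For $i\neq j$, let $u^{ij}:=x_ix_je_j-x_j^2e_i$. Up to additive constants, these are the fields used in \cite{CF24}. The moment assumption gives $2\|\nabla_su^{ij}\|^2=\|u^{ij}-Pu^{ij}\|^2=3$. Thus $B(u^{ij},u^{ij})=3(C-1)$, and $C\geq1$. Since $u^i=\sum_{j\neq i}u^{ij}$, $s=0$ and $m=0$, identity \eqref{eq:sumB} and the triangle inequality for $B$ give
$$
3n(n-1)\Delta=\sum_iB(u^i,u^i)\leq3n(n-1)^2(C-1).
$$
Equivalently, $2-V_*/n\leq3(n-2)(C-1)$. Now apply \eqref{eq:main}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:sharp}}\label{app}

For a measure $\nu$ on $\R^n$, write
$$
\mathcal E_\nu(u):=2\int|\nabla_su|^2d\nu,\qquad\mathcal N_\nu(u):=\inf_{r\in\mathcal R}\int|u-r|^2d\nu .
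$$
The measures below have densities with respect to $\gamma$ that are bounded above and away from zero. Since $C_{PK}(\gamma)=1$, fields of finite energy are square integrable. By cutoff and mollification, it is enough to check \eqref{eq:PK} on test fields. For a test field $w$ and a measure $\nu=e^{-\Phi}dx$ of the kind considered below, two integrations by parts give the standard identity
\begin{equation}\label{eq:bochner}
\mathcal E_\nu(w)=\int\Big(|\nabla w|^2-w\cdot(\nabla^2\Phi)w+(\operatorname{div}w-w\cdot\nabla\Phi)^2\Big)d\nu .
\end{equation}

\noindent$i)$ Let $\gamma_1$ be the standard Gaussian measure on $\R$. Fix a nonzero $h\in C_c^\infty(\R)$ that is orthogonal in $L^2(\gamma_1)$ to all polynomials of degree at most $6$. For small $\epsilon$, set
$$
\nu_\epsilon:=(1+\epsilon h)\gamma_1=e^{-\phi}dx,\qquad\mu_\epsilon:=\nu_\epsilon^{\otimes n}.
$$
Then $\mu_\epsilon$ satisfies the moment assumption and $V_*(\mu_\epsilon)=2n$. In this part, $\|\cdot\|$ and $\E$ refer to $\mu_\epsilon$, and the constants in $O(\cdot)$ do not depend on $n$.

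The function $f(x):=n^{-1/2}\sum_ih(x_i)$ satisfies $|\nabla f|\leq\|h'\|_\infty$ and $|\nabla^2f|\leq\|h''\|_\infty$, and
\begin{equation}\label{eq:lower}
\int f\,d\mu_\epsilon-\int f\,d\gamma=\epsilon\sqrt n\int h^2d\gamma_1 .
\end{equation}
This gives the lower bound on both distances. It remains to bound $C_{PK}(\mu_\epsilon)$.

Consider the operators $H:=-\partial^2+\phi'\partial$ and $\tilde H:=H+1-\phi''$ on $L^2(\nu_\epsilon)$. Multiplication by $\sqrt{1+\epsilon h}$ is unitary onto $L^2(\gamma_1)$. It turns them into $-\partial^2+x\partial$ plus the potentials
$$
\tfrac\epsilon2(h''-xh')+O(\epsilon^2)\qquad\text{and}\qquad\tfrac\epsilon2(3h''-xh')+O(\epsilon^2),
$$
with errors uniform in $x$. By the choice of $h$, the terms of order $\epsilon$ integrate to zero against the squares of the Hermite polynomials of degrees $0$, $1$ and $2$. Perturbation theory for simple eigenvalues \cite[Chapter VII]{Kato} shows that the three lowest eigenvalues of each operator are $j+O(\epsilon^2)$, $j=0,1,2$. It also shows that the normalized eigenfunctions $\varphi_j$ of $H$ and $\tilde\varphi_j$ of $\tilde H$ are within $O(\epsilon)$ of $x^j$ in $L^2(\nu_\epsilon)$, for $j=0,1$. The lowest eigenvalue of $H$ is exactly $0$, with $\varphi_0=1$.

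Fix $i$, and consider on $L^2(\mu_\epsilon)$ the sum of $\tilde H$ acting on $x_i$ and $H$ acting on each other variable. Its spectrum lies above $-O(\epsilon^2)$. It lies above $2-O(\epsilon^2)$ on the orthogonal complement of the space $\mathcal F$ of functions
$$
F=b_0\tilde\varphi_0(x_i)+b_i\tilde\varphi_1(x_i)+\tilde\varphi_0(x_i)\sum_{j\neq i}b_j\varphi_1(x_j).
$$
The variables $\varphi_1(x_j)-x_j$ are independent and centered, so $\|F-b_0-\sum_{j\geq1}b_jx_j\|=O(\epsilon)\|F\|$. Hence, if $\psi$ is orthogonal to affine functions, its projection onto $\mathcal F$ has norm $O(\epsilon)\|\psi\|$. For such a test function $\psi$, it follows that
\begin{equation}\label{eq:gap}
\|\nabla\psi\|^2-\E[\phi''(x_i)\psi^2]\geq(1-O(\epsilon^2))\|\psi\|^2 .
\end{equation}

Write a test field as $u=r+Sx+w$, where $r\in\mathcal R$, $S$ is symmetric, and the components of $w$ are orthogonal to affine functions. Then $\mathcal N_{\mu_\epsilon}(u)=|S|^2+\|w\|^2$. By \eqref{eq:bochner} and \eqref{eq:gap}, $\mathcal E_{\mu_\epsilon}(w)\geq(1-O(\epsilon^2))\|w\|^2$. Moreover $\E[\partial_jw_i]=\E[(\phi'(x_j)-x_j)w_i]$, and the functions $\phi'(x_j)-x_j$ are orthogonal with norm $O(\epsilon)$. So $|\E\nabla w|=O(\epsilon)\|w\|$, and
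$$
\mathcal E_{\mu_\epsilon}(u)=2|S|^2+4S\cdot\E\nabla w+\mathcal E_{\mu_\epsilon}(w)\geq|S|^2-4|\E\nabla w|^2+\mathcal E_{\mu_\epsilon}(w)\geq(1-O(\epsilon^2))\,\mathcal N_{\mu_\epsilon}(u).
$$
Thus $C_{PK}(\mu_\epsilon)\leq1+c_0\epsilon^2$ for a universal $c_0$.

\vskip1ex
\noindent$ii)$ Now $n$ is fixed and $\epsilon\to0$. Choose a radial $k\in C_c^\infty(\R^n)$ with
$$
\int k\,d\gamma=\int k|x|^2d\gamma=0,\qquad\int k|x|^4d\gamma=-n(n+2).
$$
If $q$ is a polynomial of degree at most $4$ with quartic part $q_4$, then $\int kq\,d\gamma=-\int q_4\,d\gamma$. Put
$$
\tilde\mu_\epsilon:=\mu_\epsilon+(c_0+1)\epsilon^2k\gamma .
$$
For small $\epsilon$ this is a centered isotropic probability measure with vanishing third moments, and $2-V_*(\tilde\mu_\epsilon)/n=(c_0+1)(n+2)\epsilon^2$. Identity \eqref{eq:lower} holds for $\tilde\mu_\epsilon$ up to an error $o(\epsilon)$, which gives the lower bound on the distances.

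It remains to show that $C_{PK}(\tilde\mu_\epsilon)<1$ for small $\epsilon$. Suppose that this fails along a sequence $\epsilon\to0$. Choose test fields $u_\epsilon$, orthogonal to $\mathcal R$ in $L^2(\mu_\epsilon)$, such that
\begin{equation}\label{eq:contra}
\mathcal E_{\mu_\epsilon}(u_\epsilon)=1,\qquad\mathcal N_{\tilde\mu_\epsilon}(u_\epsilon)\geq(1-\epsilon^3)\,\mathcal E_{\tilde\mu_\epsilon}(u_\epsilon).
\end{equation}
Both densities with respect to $\gamma$ tend uniformly to $1$. So $\mathcal E_\gamma(u_\epsilon)$, $\mathcal N_\gamma(u_\epsilon)$ and $\|u_\epsilon\|^2_{L^2(\gamma)}$ all tend to $1$. In particular, the projection of $u_\epsilon$ onto $\mathcal R$ in $L^2(\gamma)$ tends to zero.

Hermite components of different degrees are orthogonal for both $\mathcal E_\gamma$ and $\mathcal N_\gamma$. We have $\mathcal E_\gamma=2\mathcal N_\gamma$ in degree $1$, and $\mathcal E_\gamma\geq(j-1)\mathcal N_\gamma$ in degree $j\geq2$ by \eqref{eq:bochner}. If $u_\epsilon^{(2)}$ is the component of degree $2$, then
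$$
\mathcal N_\gamma(u_\epsilon-u^{(2)}_\epsilon)\leq\tfrac12\mathcal E_\gamma(u_\epsilon-u^{(2)}_\epsilon)\leq\mathcal E_\gamma(u_\epsilon)-\mathcal N_\gamma(u_\epsilon)\longrightarrow0 .
$$
Along a subsequence, therefore, $u_\epsilon\to u$ and $\nabla_su_\epsilon\to\nabla_su$ in $L^2(\gamma)$. Here $u=v-\int v\,d\gamma$ for a homogeneous quadratic field $v$, and $\|u\|_{L^2(\gamma)}=1$. By the choice of $k$,
$$
\int k|\nabla_su|^2d\gamma=0,\qquad\int k|u|^2d\gamma=-\int|v|^2d\gamma\leq-1 .
$$
Hence $\mathcal E_{\tilde\mu_\epsilon}(u_\epsilon)=1+o(\epsilon^2)$, while part $i)$ gives
$$
\mathcal N_{\tilde\mu_\epsilon}(u_\epsilon)\leq\int|u_\epsilon|^2d\tilde\mu_\epsilon\leq1+c_0\epsilon^2-(c_0+1)\epsilon^2+o(\epsilon^2)=1-\epsilon^2+o(\epsilon^2).
$$
This contradicts \eqref{eq:contra}. \qed

\end{document}
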